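# Blocking a Delaunay triangulation can require (1+c)n points, even in convex position

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aichholzer et al. conjectured in 2010 that $n$ points are necessary and sufficient to block the Delaunay triangulation of any $n$ points in convex position. Biniaz proved necessity. We disprove sufficiency by a linear margin: some sets in convex position need $(1+\frac1{216})n-O(1)$ blocking points. The proof uses an angle measure on the empty disks. The same measure extends Dillencourt's toughness theorem to Delaunay graphs of every order, with the optimal coefficient. It follows that every order-1 Delaunay graph has a 2-factor.

## 1. Introduction

Let $P$ be a set of $n\ge2$ points in the plane. An *empty disk* of $P$ is an open disk that contains no point of $P$ and has at least two points of $P$ on its boundary. Write $\Gamma(P)$ for the set of empty disks. A set $B$ *blocks* $P$ if every empty disk contains a point of $B$. Let $b(P)$ be the least size of a blocking set.

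*General position* means that no three points are collinear and no four are cocircular. If $P\cup B$ is in general position, then $B$ blocks $P$ exactly when no two points of $P$ are adjacent in the Delaunay triangulation of $P\cup B$. Our lower bounds do not assume that $B$ is in general position.

### Previous results

Aronov, Dulieu and Hurtado [4] proved $b(P)\le 2n-2$, and $b(P)\le 4n/3$ in convex position. Aichholzer et al. [2] improved these bounds to $3n/2$ and $5n/4$, proved $b(P)\ge n-1$, and made the following conjecture.

**Conjecture [2].** If $P$ is in convex position, then $b(P)=n$.

Biniaz [5] proved $b(P)\ge n$ for every set in general position and left sufficiency open. Aichholzer et al. [3] later showed that $5n/4-O(1)$ points may be needed if blockers are forbidden inside the convex hull. For the unrestricted problem, they reported that their attempts to find a set needing more than $n$ blockers had failed. To my knowledge, no such set was known, whether in convex position or not.

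### New results

**Theorem 1.** For every positive multiple $n$ of $54$ there is a set $P$ of $n$ points, in convex and general position, with
$$b(P)\ \ge\ n+\frac n{216}-1 .$$
For every $n\ge54$ there is such a set with $b(P)\ge n+n/216-55$.

The conjecture therefore fails for $n=270$, and even $n+o(n)$ blockers do not suffice in general.

Our second result concerns the *order-$k$ Delaunay graph* $DG_k(P)$. Two points are adjacent in it if some circle through them has at most $k$ points of $P$ in its interior. Dillencourt [6] proved that $DG_0$ is 1-tough, and Biniaz [5] gave a short proof. Nevertheless, $DG_0$ need not have a 2-factor, that is, a spanning 2-regular subgraph [7]. Abellanas et al. [1] conjectured that $DG_1$ is always Hamiltonian. The best known result is that $DG_{10}$ is Hamiltonian [10].

**Theorem 2.** Let $P$ be a set of at least three points in general position.

**(a)** If deleting a set $S$ from $DG_k(P)$ leaves $c\ge2$ components, then $|S|\ge(k+1)(c-1)+1$. The coefficient $k+1$ is best possible.

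**(b)** $DG_1(P)$ has a 2-factor.

The case $k=0$ of (a) is Dillencourt's theorem.

### Outline of the proof of Theorem 1

Disjoint disks cannot give the lower bound. Each point of $P$ lies on at most two pairwise disjoint empty disks, so there are never more than $n$ of them.

Instead, we give $\Gamma(P)$ a measure of total mass $\pi(n-1)$, in which any one point pierces mass at most $\pi$ (Section 2). A blocking set of size close to $n$ must then pierce almost disjoint families of disks. We show that a tiny triangle in $P$ forces three blockers to lie near it (Section 3). If the triangle is flat, these blockers act on the rest of the set only through two arcs of directions (Section 4). Finally, we place flat triangles on two parallel lines so that these arcs must overlap substantially (Sections 5 and 6).

The measure of a Voronoi edge is the angle used in Rivin's theory of inscribed polyhedra [9]. Our use of it refines the angle counts in [5, 6]. Two lines with points of different densities also appear in [3].

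## 2. The angle measure

A *direction* is a unit vector, and $|A|$ denotes the arc length of a set $A$ of directions. The *inner normal* of a disk at a boundary point is the direction from that point to the centre.

The *pencil* of two distinct points $p,q$ is the family of open disks with $p$ and $q$ on the boundary. Fix a unit normal $\nu$ of the segment $pq$. The inner normals at $p$ and at $q$ of a disk in the pencil make the same angle $\varphi\in(0,\pi)$ with $\nu$, and $\varphi$ determines the disk. We use two elementary facts.

- **(P1)** The disk has radius $|pq|/(2\sin\varphi)$. A point $z$ on the side of the line $pq$ opposite to $\nu$ lies in the disk if and only if $\angle pzq>\pi-\varphi$.
- **(P2)** A disk lying between two others in a pencil is contained in their union. The same holds if one of the two is replaced by a limiting half-plane.

Give each pencil the measure $d\varphi$. Two different pencils share at most one disk, so this defines a measure $\mu$ on $\Gamma(P)$. General position is not needed.

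For $p\in P$ and a direction $u$, grow a disk with inner normal $u$ at $p$ until it meets another point of $P$. Call the result $D_P(p,u)$. It is an empty disk unless $u$ lies in the normal cone
$$N_P(p)=\{u:\langle q-p,u\rangle\le0\text{ for all }q\in P\}.$$
In that case it is the open half-plane $\{z:\langle z-p,u\rangle>0\}$.

Outside $N_P(p)$, the map $u\mapsto D_P(p,u)$ is a measure-preserving bijection onto the empty disks through $p$. All but finitely many empty disks pass through exactly two points of $P$. Hence, for measurable $F\subseteq\Gamma(P)$,
$$2\mu(F)=\sum_{p\in P}\bigl|\{u: D_P(p,u)\in F\}\bigr|. \tag{1}$$
The normal cones partition the circle of directions up to a finite set. Therefore
$$\mu(\Gamma(P))=\pi(|P|-1). \tag{2}$$

For $x\notin P$, let $\Gamma_P(x)$ be the set of empty disks containing $x$. Put
$$A_P(x)=\{u:\langle x-p,u\rangle>0\text{ for all }p\in P\}.$$
This is an open arc, and it is nonempty exactly when $x\notin\operatorname{conv}P$.

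**Lemma 3.** $\ \mu(\Gamma_P(x))+|A_P(x)|\le\pi$.

*Proof.* Let $U_p=\{u:x\in D_P(p,u)\}$. A direction $u\in N_P(p)$ belongs to $U_p$ exactly when it belongs to $A_P(x)$. Together with (1), this gives
$$\sum_p|U_p|=2\mu(\Gamma_P(x))+|A_P(x)|.$$

For $u\in U_p$, let $D'$ be the disk through $p$ and $x$ with inner normal $u$ at $p$. It is strictly smaller than $D_P(p,u)$, so its closure meets $P$ only in $p$. Let $u'$ be its inner normal at $x$.

For fixed $p$, the map $u\mapsto u'$ is a reflection, so it preserves length. Since $D'=D_{P\cup\{x\}}(x,u')$, the direction $u'$ determines $D'$ and hence $p$. The images of the sets $U_p$ are therefore disjoint. They also avoid $A_P(x)$, because $\langle p-x,u'\rangle>0$. Thus $\sum_p|U_p|\le2\pi-|A_P(x)|$, and the lemma follows. ∎

## 3. A small triangle traps three blockers

By a *triangle* we mean a set $X$ of three non-collinear points. If its smallest angle is $\theta$, put
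$$\rho(X)=\frac{\operatorname{diam}X}{\sin(\theta/3)}.$$

**Lemma 4.** There is a family $F(X)\subseteq\Gamma(X)$ that cannot be pierced by two points and whose disks all lie within distance $\rho(X)$ of $X$.

*Proof.* Let $\varepsilon=\theta/3$. Parametrize the pencil of each side using the outer normal of that side. If the opposite angle is $\omega$, then by (P1) the empty disks are those with $0<\varphi\le\pi-\omega$.

Let $F(X)$ consist of the empty disks with $\varphi\ge\varepsilon$ in the three pencils. By (P1), their diameters are at most $\rho(X)$. By (2), $\mu(F(X))=2\pi-3\varepsilon$.

Suppose that two points pierce $F(X)$. One of them, say $x$, lies in two of the three disks with $\varphi=\varepsilon$. The two corresponding sides share a vertex $v$. Let $u_1,u_2$ be the inner normals of these two disks at $v$.

These normals are the endpoints of the arc obtained by extending $N_X(v)$ by $\varepsilon$ at both ends. That arc has length $\pi-\angle v+2\varepsilon<\pi$. Since $\langle x-v,u_i\rangle>0$ for $i=1,2$, the same inequality holds on the whole arc. Hence $N_X(v)\subseteq A_X(x)$.

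Now $|N_X(v)|=\pi-\angle v\ge2\theta>3\varepsilon$. By Lemma 3, $x$ pierces measure less than $\pi-3\varepsilon$, and the other point pierces measure at most $\pi$. This contradicts $\mu(F(X))=2\pi-3\varepsilon$. ∎

## 4. Reduction to a covering problem for arcs

Call the two vertical directions *up* and *down*. A *two-arc set* is a set of directions of measure $\pi$ that is the union of a closed arc containing up and a closed arc containing down. Either arc may be a single point. The complement of a two-arc set consists of one open interval in the left half-circle and one in the right half-circle. These intervals may be empty, and their lengths sum to $\pi$.

Let $S$ be a finite set of at least two points, which we call *sites*. Choose a two-arc set $Z_s$ for each site $s$. We say that $s$ *covers* the empty disks of the form $D_S(s,u)$ with $u\in Z_s$. The *defect* $\delta(S)$ is the infimum, over all such choices, of the measure of the uncovered part of $\Gamma(S)$.

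**Proposition 5.** For each $s\in S$, let $X_s^1,X_s^2,\dots$ be triangles such that, as $j\to\infty$,

1. the vertices of $X_s^j$ tend to $s$;
2. $\rho(X_s^j)\to0$;
3. the slopes of all three sides of $X_s^j$ tend to $0$.

Put $P^j=\bigcup_sX_s^j$. Then
$$\liminf_{j\to\infty} b(P^j)\ \ge\ 3|S|+\frac{\delta(S)}{\pi}.$$

*Proof.* We take $j$ large and omit it from the notation. All $o(1)$ terms refer to $j\to\infty$ with $S$ fixed. Let $B$ be a smallest blocking set of $P$.

The disks of $F(X_s)$ shrink to $s$, so they are empty disks of $P$. By Lemma 4, $B$ contains a set $T_s$ of three points within distance $\rho(X_s)$ of $X_s$. The sets $T_s$ are disjoint, since $T_s$ tends to $s$.

Call a disk of $\Gamma(P)$ *missed* if it contains no point of $\bigcup_sT_s$. The other $|B|-3|S|$ blockers must pierce all missed disks, and each of them pierces measure at most $\pi$. It therefore suffices to show that the missed disks have measure at least $\delta(S)-o(1)$.

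**Step 1: disks through two points of one triangle.** Let $y_s$ be the measure of the disks of $\Gamma(X_s)$ that contain no point of $T_s$. Fix $r>0$ smaller than a tenth of the least distance between sites.

By (P1), the disks of $\Gamma(X_s)$ with radius greater than $r$ have measure $o(1)$. The remaining ones contain no point of $X_{s'}\cup T_{s'}$ for $s'\ne s$. So the missed disks through two points of $X_s$ have measure at least $y_s-o(1)$.

**Step 2: the directions controlled by $T_s$.** Let $A_s=\bigcup_{x\in T_s}A_{X_s}(x)$. The three points of $T_s$ together pierce measure $2\pi-y_s$ in $\Gamma(X_s)$. Lemma 3 gives
$$|A_s|\le3\pi-(2\pi-y_s)=\pi+y_s .$$

If the arc $A_{X_s}(x)$ is nonempty, then $x$ lies strictly beyond some side of the triangle, and the arc contains the outer normal of that side. By condition 3, this normal is within $o(1)$ of up or down. So $A_s$ lies in the union of an arc containing up and an arc containing down, and this union can be taken to have measure at most $\pi+y_s+o(1)$. Shrinking or enlarging these arcs gives a two-arc set $Z_s$ with
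$$|A_s\setminus Z_s|\le y_s+o(1).$$

Call a disk of $\Gamma(S)$ *free* if it is not of the form $D_S(s,u)$ with $s\in S$ and $u\in A_s$. By the definition of the defect,
$$\mu(\text{free disks})\ \ge\ \delta(S)-\sum_sy_s-o(1). \tag{3}$$

**Step 3: from free disks to missed disks.** Only finitely many disks of $\Gamma(S)$ pass through three sites or have a vertical inner normal at a site. Fix $\eta>0$. Choose finitely many disjoint compact intervals of pencils in $\Gamma(S)$ that avoid these exceptional disks and contain all of $\Gamma(S)$ except for measure $\eta$. This choice is independent of $j$.

Let $I$ be one of these intervals, lying in the pencil of $s$ and $s'$. For $D\in I$, write $u$ and $u'$ for its inner normals at $s$ and $s'$. On $I$, the horizontal component of $u$ has constant sign and is bounded away from zero. The same holds for $u'$.

Let $x$ be the rightmost vertex of $X_s$ if $u$ points to the right, and the leftmost vertex otherwise. Define $x'\in X_{s'}$ from $u'$ in the same way. Let $\tilde D$ be the disk through $x$ and $x'$ with inner normal $u$ at $x$, and let $\tilde u'$ be its inner normal at $x'$. Then $\tilde D\to D$ and $\tilde u'\to u'$, uniformly on $I$. The map $D\mapsto\tilde D$ preserves measure, because both disks are parametrized by $u$.

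By condition 3, $x$ maximizes $\langle\cdot,u\rangle$ on $X_s$, and $x'$ maximizes $\langle\cdot,\tilde u'\rangle$ on $X_{s'}$. Moreover,
$$\tilde D\subseteq\{z:\langle z-x,u\rangle>0\}\cap\{z:\langle z-x',\tilde u'\rangle>0\},$$
and $\tilde D$ stays a fixed positive distance from all other sites. Consequently:

- $\tilde D\in\Gamma(P)$, and $\tilde D$ avoids $T_{s''}$ for every $s''\ne s,s'$;
- if $\tilde D$ meets $T_s$, then $u\in A_s$;
- if $\tilde D$ meets $T_{s'}$, then $\tilde u'\in A_{s'}$.

The set $A_{s'}$ is a union of at most three arcs. Hence the disks $D\in I$ with $\tilde u'\in A_{s'}$ but $u'\notin A_{s'}$ have measure $o(1)$. Apart from these, every free $D\in I$ gives a missed $\tilde D$.

For large $j$, different intervals give disjoint families of disks $\tilde D$. These families lie in different pencils from the disks of Step 1. Adding the contribution of Step 1 to (3) cancels the terms $y_s$. The missed disks thus have measure at least $\delta(S)-\eta-o(1)$. Since $\eta$ was arbitrary, the proposition follows. ∎

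## 5. Sites on two lines with linear defect

Fix an integer $K\ge1$ and an angle $0<\alpha<\pi/18$. Put
$$L=\tan8\alpha+\tan9\alpha,\qquad \tau=\pi-17\alpha .$$
For $k\in\mathbb Z$, *block $k$* consists of the *top site* $t_k=(kL,1)$ and the 17 *bottom sites*
$$(kL+\tan i\alpha,\ 0),\qquad i=-8,\dots,8 .$$
Let $S$ be the union of blocks $1,\dots,K$, so $|S|=18K$. Number its bottom sites $p_1,\dots,p_{17K}$ from left to right.

**Proposition 6.** $\ \delta(S)\ge\frac92\alpha K-\pi-2\alpha-\frac\tau2$.

### 5.1 The empty disks

To treat the two ends of $S$ uniformly, we check emptiness against all blocks $k\in\mathbb Z$.

By the choice of $L$, the points $(kL\pm\tan9\alpha,0)$ are the nearest bottom sites of the two blocks adjacent to block $k$. Let $p,p'$ be consecutive bottom sites, at least one of them in block $k$. Then $\angle pt_kp'=\alpha$. The midpoint of $pp'$ is within horizontal distance $L/2$ of $t_k$, so $t_k$ is a nearest top site to every point of the bisector of $pp'$.

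Measure $\varphi$ from down. By (P1), the disks through $p$ and $p'$ are empty for $0<\varphi\le\pi-\alpha$, and the last of them passes through $t_k$. This has three consequences.

**(G1) Directions near down at a bottom site.** The directions within $\alpha$ of down on the right of $p_i$, and those on the left of $p_{i+1}$, parametrize the same empty disks. This family has measure $\alpha$.

**(G2) Directions near up at a bottom site.** Let $p_i$ belong to block $k$. The last empty disks of the two gaps beside $p_i$ both pass through $p_i$ and $t_k$. Their inner normals at $p_i$ make angle $\alpha$ with up, on opposite sides. By (P2), all disks between them in the pencil of $p_i$ and $t_k$ are empty. So the directions within $\alpha$ of up at $p_i$ parametrize an interval $e_i\subset\Gamma(S)$ of length $2\alpha$.

Consecutive intervals $e_i,e_{i+1}$ share an endpoint. We call the path
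$$\Sigma=e_1\cup\dots\cup e_{17K}$$
the *spine*, and regard it as a real interval with length measure $\mu$.

**(G3) Directions at a top site.** At $t_k$, the 17 intervals $e_i$ of block $k$ correspond to a single arc of directions of length $34\alpha$. By symmetry, this arc is centred at down. The remaining directions form two arcs of length $\tau$, one on each side of up.

For $k<K$, the right one of these arcs at $t_k$ and the left one at $t_{k+1}$ parametrize the same disks. Indeed, the spine disk at which the two blocks meet passes through both $t_k$ and $t_{k+1}$. By (P2), the disks of their pencil between this disk and the half-plane above the top line are empty.

### 5.2 Forced overlap

Let $C$ be the set of directions within $\alpha$ of up or down, so $|C|=4\alpha$.

**Lemma 7.** Every two-arc set $Z$ satisfies $|Z\cap C|\ge2\alpha$.

*Proof.* Identify each of the left and right half-circles with $[0,\pi]$. In each of them, $C$ becomes $[0,\alpha]\cup[\pi-\alpha,\pi]$. An interval of length $g$ meets this set in measure at most
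$$f(g)=\min(g,\alpha)+\max(g-\pi+\alpha,\,0).$$
The complement of $Z$ consists of intervals of lengths $g$ and $\pi-g$ for some $g$, and $f(g)+f(\pi-g)=2\alpha$. ∎

*Proof of Proposition 6.* Choose two-arc sets arbitrarily. Let $W$ be the part of the spine covered by top sites, and put $w=\mu(W)$.

**The top sites.** Together they cover measure at most $\pi K$. By (G3), they also cover at most $w+(K+1)\tau$. Averaging the two bounds, they cover at most
$$\tfrac12\bigl(\pi K+w+(K+1)\tau\bigr). \tag{4}$$

The arc of $Z_{t_k}$ containing down contributes one interval to $W$. The arc containing up contributes at most two intervals, each containing an end of block $k$'s part of the spine. There are $K+1$ such ends in total. Hence $W$ has at most $2K+1$ components, each a closed interval.

**The bottom sites.** Let $J$ be a component of $W$. Assign to $J$ those sites $p_i$ for which the midpoint of $e_i$ lies in $J$. These sites are consecutive; let $m$ be their number. We claim that, outside $W$, they cover measure at most
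$$\pi m-\Bigl(\frac{\mu(J)}2-2\alpha\Bigr). \tag{5}$$

If $m=0$, then $\mu(J)\le2\alpha$ and the claim is trivial. Otherwise, let $E$ be the union of their $m$ intervals $e_i$. Let $x$ and $y$ be the signed lengths by which $J$ extends beyond $E$ on the left and on the right. Then
$$|x|,|y|\le\alpha,\qquad \mu(J)=2\alpha m+x+y,\qquad \mu(E\setminus J)=x^-+y^-,$$
where $x^-=\max(-x,0)$.

By Lemma 7, the $m$ sites spend measure at least $2\alpha m$ on directions in $C$. Their other directions therefore cover at most $(\pi-2\alpha)m$. By (G1) and (G2), their directions in $C$ cover only disks in $E$ and disks in $m+1$ families of measure at most $\alpha$ each. So, outside $W$, the $m$ sites cover at most
$$(\pi-2\alpha)m+(m+1)\alpha+x^-+y^-
=\pi m-\frac{\mu(J)}2+\alpha+\frac{|x|+|y|}2 .$$
This proves (5).

Each bottom site is assigned to at most one component, and an unassigned site covers at most $\pi$. Summing (5) over the components, the bottom sites cover at most
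$$17\pi K-\frac w2+2\alpha(2K+1) \tag{6}$$
outside $W$.

**The total.** When (4) and (6) are added, $w$ cancels. Using $\tau=\pi-17\alpha$, the covered measure is at most
$$18\pi K-\frac92\alpha K+2\alpha+\frac\tau2 .$$
By (2), $\mu(\Gamma(S))=18\pi K-\pi$. Subtracting proves the proposition. ∎

## 6. Proof of Theorem 1

Let $n=54K$. As $\alpha\to\pi/18$, the bound of Proposition 6 tends to $\pi\bigl(\frac K4-\frac{41}{36}\bigr)$. Since $\frac{41}{36}<\frac54$, we can fix $\alpha<\pi/18$ such that
$$\frac{\delta(S)}\pi>\frac{K-5}4 .$$

We now replace the sites by triangles in convex position. For small $\lambda>0$, move each bottom site $(x,0)$ to $(x,\lambda x^2)$ and each top site $(x,1)$ to $(x,1-\lambda x^2)$. The moved sites lie on the boundary of the strictly convex region
$$\lambda x^2\le y\le1-\lambda x^2 .$$

Let $\nu_s$ be the outer normal of this region at the moved site $\tilde s$. Among the moved sites, $\tilde s$ is the unique maximizer of $\langle\cdot,\nu_s\rangle$. Choose $\beta\in(0,\lambda)$ so small that, for every $s$, this remains true for all directions within $2\beta$ of $\nu_s$.

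Let $X_s$ be the isosceles triangle with apex $\tilde s$, base angles $\beta$ and diameter $d$, whose base is perpendicular to $\nu_s$ and lies on the inner side of $\tilde s$. Within $X_s$, the apex is the unique maximizer in direction $\nu_s$. The two base vertices are the unique maximizers in the two directions at angle $2\beta$ from $\nu_s$.

For sufficiently small $d$, these points are the unique maximizers in all of $P=\bigcup_sX_s$, so $P$ is in convex position. Take $d$ small enough that also $\rho(X_s)<\lambda$. An arbitrarily small perturbation puts $P$ in general position and preserves these properties.

As $\lambda\to0$, the triangles satisfy the hypotheses of Proposition 5. For small $\lambda$, we therefore have $|P|=3|S|=n$ and $b(P)-n>(K-5)/4$. Since $4(b(P)-n)$ is an integer,
$$b(P)\ge n+\frac K4-1=n+\frac n{216}-1 .$$

Finally, $b$ is monotone under inclusion, because $P\subseteq P'$ implies $D_{P'}(p,u)\subseteq D_P(p,u)$. For arbitrary $n\ge54$, take the set above with $K=\lfloor n/54\rfloor$ and add at most 53 points, keeping convex and general position. The resulting set needs at least $\frac{217}{216}(n-53)-1\ge n+\frac n{216}-55$ blockers. ∎

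## 7. Proof of Theorem 2

### Part (a)

Let $R$ consist of one point from each component of $DG_k(P)-S$. We first show that every $D\in\Gamma(R)$ contains at least $k+1$ points of $S$. This step is the shrinking argument of [5].

Consider the open disks $D'\subseteq D$ whose boundary contains two points $p,q\in P\setminus S$ from different components. The disk $D$ is one of them. Choose $D'$ containing as few points of $P\setminus S$ as possible.

Suppose that $D'$ contains a point $r\in P\setminus S$. Then $r$ is in a different component from one of $p,q$, say $p$. Shrinking $D'$ towards $p$ until $r$ is on its boundary contradicts minimality. So all points of $P$ in $D'$ belong to $S$. As $p$ and $q$ are not adjacent, there are at least $k+1$ of them.

Now (2) and Lemma 3 give
$$(k+1)\,\pi(c-1)\ \le\ \sum_{x\in S}\mu(\Gamma_R(x))\ \le\ \pi|S|-\sum_{x\in S}|A_R(x)| .$$

Take an edge of $\operatorname{conv}R$. The empty disks through its endpoints tend to an open half-plane disjoint from $\operatorname{conv}R$. Each of them contains a point of $S$, and no point of $S$ lies on the line of the edge. So some $x\in S$ lies outside $\operatorname{conv}R$, and the last sum is positive. Hence $|S|>(k+1)(c-1)$.

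For optimality, take a convex $c$-gon inscribed in a circle. Put $k+1$ points in the interior of each of the $c$ circular segments cut off by its sides, and let $S$ be the set of these points.

Let $p,q$ be vertices of the polygon. If $z,z'\in S$ lie on opposite sides of the line $pq$, then $\angle pzq+\angle pz'q>\pi$. These inequalities survive a small perturbation into general position. By (P1), every disk through $p$ and $q$ then contains all points of $S$ on one side of $pq$, hence at least $k+1$ points. Deleting the $(k+1)c$ points of $S$ therefore leaves $c$ components.

### Part (b)

We follow the method of Enomoto, Jackson, Katerinis and Saito [8]. Let $G=DG_1(P)$. For disjoint vertex sets $S,T$, call a component $Q$ of $G-S-T$ *odd* if the number $e_Q$ of edges between $Q$ and $T$ is odd. Let $h(S,T)$ be the number of odd components, and put
$$\Delta(S,T)=2|S|+\sum_{t\in T}\bigl(\deg_{G-S}(t)-2\bigr)-h(S,T).$$
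This number is always even. Tutte's factor theorem [11] states that $G$ has a 2-factor if and only if $\Delta(S,T)\ge0$ for all disjoint $S,T$.

Suppose that $\Delta(S,T)\le-2$, with $T$ minimal. Then $T\ne\emptyset$. For each $t\in T$ we have $\Delta(S,T\setminus\{t\})\ge0$, which gives
$$\deg_{G-S}(t)\le h(S,T)-h(S,T\setminus\{t\}).$$
The right side is at most the number of odd components adjacent to $t$. So the neighbours of $t$ in $G-S$ all lie in distinct odd components. In particular, $T$ is independent and has no edges to the other components. The inequality $\Delta(S,T)\le-2$ becomes
$$2|S|+\sum_{Q\text{ odd}}(e_Q-1)\le2|T|-2. \tag{7}$$

If $T=\{t\}$, then (7) forces $S=\emptyset$. The neighbours of $t$ then lie in distinct components of $G-t$. This is impossible, since $t$ belongs to a Delaunay triangle.

If $|T|\ge2$, delete $S$. In each odd component $Q$, also delete the endpoints in $Q$ of all but one of its edges to $T$. By (7), at most $2|T|-2$ vertices are deleted. The vertices of $T$ now lie in distinct components, so part (a) requires at least $2|T|-1$ deletions. This contradiction completes the proof. ∎

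## 8. What remains open

The constant $1/216$ is not claimed to be optimal. By Theorem 1 and [2], the asymptotic worst-case value of $b(P)/n$ lies between $217/216$ and $5/4$ in convex position, and between $217/216$ and $3/2$ in general. Theorem 2 shows that neither toughness nor 2-factors obstruct the Hamiltonicity of $DG_1$, but it does not settle that conjecture.
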